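# Recognizing Containment Graphs of Paths in a Tree Is NP-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** *CPT graphs*, first considered by Corneil and Golumbic in 1984, are the containment graphs of paths in a tree: the vertices are paths, and two of them are adjacent if one properly contains the other. The corresponding inclusion orders are the *CPT posets*. If the tree is itself a path, one obtains the permutation graphs and the posets of dimension at most 2, which can be recognized in linear time. For general trees, the complexity of recognition has been open.

We show that recognizing CPT graphs and recognizing CPT posets are both NP-complete. This holds for bipartite graphs of maximum degree 8, for posets of height 2, and also if the tree must have maximum degree 3. The same reduction shows that recognizing dually-CPT and strongly-CPT posets is NP-complete. Along the way, we prove that it is NP-complete to decide whether a poset is the intersection of two tree orders.

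## 1 Introduction

A *containment representation* of a poset $P$ assigns a set $W_x$ to each element $x$ such that $x<y$ if and only if $W_x\subsetneq W_y$. The comparability graph of $P$ is then the *containment graph* of these sets. Restricting the sets to intervals, circular arcs, boxes or disks yields well-studied classes of posets and graphs; see Golumbic and Scheinerman [12] and the survey by Golumbic [9].

The basic case is that of intervals. Dushnik and Miller [6] showed that their containment orders are the posets of dimension at most 2, that is, the intersections of two linear orders. One order records the left endpoints, and the other records the right endpoints. The containment graphs of intervals are the permutation graphs. Both classes can be recognized in linear time [16], whereas deciding whether a poset has dimension at most $k$ is NP-complete for every $k\ge3$ [18].

In 1984, Corneil and Golumbic (see [1, 12]) replaced intervals of a line by paths of a tree. The resulting posets and graphs are called *CPT posets* and *CPT graphs*. They observed that two posets with the same comparability graph may differ in whether they are CPT. For this reason, Alcón, Gudiño, and Gutierrez [2] introduced two subclasses. A poset is *dually-CPT* if both it and its dual are CPT, and it is *strongly-CPT* if all posets with the same comparability graph are CPT. Alcón, Golumbic, Gudiño, Gutierrez, and Limouzy [1, Theorem 1] proved that a poset is dually-CPT if and only if it is strongly-CPT.

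The problem of characterizing and recognizing CPT graphs and posets goes back to the books of Spinrad [17] and of Golumbic and Trenk [13]; see [2]. Characterizations are known for split posets [2], for $k$-trees [3], and for partial wheels [11]. The dimension of CPT posets is unbounded [2], and Majumder, Mathew, and Rajendraprasad [15] bounded it in terms of the degree and the radius of the tree. To our knowledge, the complexity of recognition has not been determined for any of the four classes.

**Our Contribution.** We show that all four recognition problems are NP-complete. In Section 3, we consider paths that pass through a common edge of the tree. Here, the two linear orders of endpoints become two rooted trees, which leads to the following notion of Behrendt [4]. A *tree order* is a poset in which no two incomparable elements have a common upper bound. The *tree dimension* of a poset $P$ is the least number of tree orders whose intersection is $P$.

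**Theorem 1.** *It is NP-complete to decide whether a poset has tree dimension at most 2, even for posets of height 2.*

For posets with a greatest element, tree dimension and dimension coincide. Hence, hardness for every bound $k\ge3$ follows from [18], and Theorem 1 settles the remaining case. The closest earlier result that we know is by Linz, St. John, and Semple [14]: it is NP-complete to decide whether two rooted trees can together display a given set of rooted triplets $uv|w$. In that problem, the triplets can be chosen freely. In ours, a pair $uv$ comes with the triplet $uv|w$ for *every* $w$, since a poset prescribes all non-containments.

In Section 4, we remove the assumption of a common edge. We attach triangles to many copies of an instance and show that the paths of at least one copy must then share an edge.

**Theorem 2.** *It is NP-complete to decide whether a poset is CPT, even for posets of height 2 in which every minimal element is below exactly two elements and every maximal element is above at most eight. The same holds if, for any fixed $d\ge3$, the tree must have maximum degree at most $d$.*

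The duals of these posets are always CPT, so the two subclasses are covered as well.

**Corollary 3.** *Recognizing dually-CPT posets and recognizing strongly-CPT posets are NP-complete.*

Finally, we deal with the freedom to choose a transitive orientation of a graph.

**Theorem 4.** *It is NP-complete to decide whether a graph is CPT, even for bipartite graphs of maximum degree 8. The same holds if, for any fixed $d\ge3$, the tree must have maximum degree at most $d$.*

The bound on $d$ is best possible unless P = NP, since $d=2$ gives the permutation graphs. Three routine lemmas, labeled (⋆), are proved in the appendix.

## 2 Preliminaries

**Posets and CPT Representations.** All graphs and posets are finite, and graphs are simple. We regard an edge as a set of two vertices and a path as a non-empty set of nodes. Two edges are *adjacent* if they share exactly one vertex. The *height* of a poset is the size of a largest chain. The *dual* $P^d$ arises from $P$ by reversing all relations.

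A *CPT representation* is a containment representation by paths of a tree, which is called the *host*. A tree is *subcubic* if its maximum degree is at most 3. Induced subposets of CPT posets are CPT. So are disjoint unions, since two hosts can be joined by an edge between leaves. This operation keeps subcubic hosts subcubic.

**Lemma 5 (⋆).** *If a poset with $n$ elements has a CPT representation, then it has one whose host has at most $4n$ nodes and no larger maximum degree.*

Hence, the problems in Theorems 2 and 4 are in NP, and so is the recognition of dually-CPT posets.

**Incidence Posets and Private Representations.** For a graph $D$, let $P(D)$ be the poset on $V(D)\cup E(D)$ whose only relations are $e<v$ for $e\in E(D)$ and $v\in e$. Note that the edges lie *below* the vertices. The comparability graph of $P(D)$ is the graph $S(D)$ obtained from $D$ by subdividing every edge once.

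The dual $P(D)^d$ is the usual incidence poset, which is known to be CPT [2, 15]. Indeed, take any tree with leaf set $V(D)$, for example a subcubic one. Represent each vertex by its leaf and each edge by the path between its two leaves. For $P(D)$ itself, we use the following description.

**Definition 6.** A *private representation* of a graph $D$ assigns to each vertex $v$ a path $W_v$ of a host tree such that, for each edge $uv$, the path $W_u\cap W_v$ is non-empty and is contained in no $W_w$ with $w\notin\{u,v\}$.

A private representation of $D$ restricts to a private representation of every subgraph of $D$.

**Lemma 7 (⋆).** *Let $D$ have minimum degree at least 2. If $P(D)$ is CPT, then $D$ has a private representation. Conversely, every private representation of $D$ extends to a CPT representation of $P(D)$ in the same host.*

**Laminar Representations.** A family of non-empty sets is *laminar* if any two members are disjoint or nested.

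**Definition 8.** A *laminar representation* of a graph $H$ is a pair $(\mathcal L,\mathcal R)$ of laminar families of subsets of $V(H)$ such that each edge of $H$ equals $A\cap B$ for some $A\in\mathcal L$ and $B\in\mathcal R$.

Given such a pair and an edge $e$, we let $L(e)$ and $R(e)$ be the smallest members of $\mathcal L$ and $\mathcal R$, respectively, that contain $e$. Then $L(e)\cap R(e)=e$. If every connected component of $H$ has a laminar representation, then uniting the families gives one for $H$.

**Lemma 9 (⋆).** *A graph $H$ has a laminar representation if and only if $P(H)$ has tree dimension at most 2.*

**Cubes and Formulas.** The *$k$-cube* is the graph on $\{0,1\}^k$ in which two vertices are adjacent if they differ in exactly one coordinate. This coordinate is the *direction* of the edge. The all-zero vertex is the *origin*, and a 2-cube is a *square*.

A *formula* is a set of clauses, each consisting of three distinct unnegated variables, such that every variable occurs in exactly four clauses. It is *NAE-satisfiable* if some truth assignment gives every clause both a true and a false variable.

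**Proposition 10** (Darmann and Döcker [5])**.** *It is NP-complete to decide whether a formula is NAE-satisfiable.*

## 3 Paths through a Common Edge

In this section, we show that deciding the existence of a laminar representation is NP-hard. We first prove that such a representation linearly orders the three directions of every 3-cube. We then encode a clause by the familiar observation that three pairwise comparisons form a linear order exactly if they are not cyclic.

### 3.1 Ordering the Directions of a Cube

Fix a graph $H$ with a laminar representation. For adjacent edges $e$ and $f$, we write $e\prec f$ if $L(e)\subsetneq L(f)$ and $R(e)\supsetneq R(f)$.

**Lemma 11.** *Any two adjacent edges $e$ and $f$ satisfy exactly one of $e\prec f$ and $f\prec e$.*

*Proof.* Since $e$ and $f$ share a vertex, $L(e)$ and $L(f)$ are nested, and so are $R(e)$ and $R(f)$. If $L(e)\subseteq L(f)$ and $R(e)\subseteq R(f)$, then $e\subseteq f$, which is impossible. The same holds with $e$ and $f$ exchanged. Thus, the two inclusions are proper and opposite. ∎

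**Lemma 12.** *Let $Q$ be a subgraph of $H$ that is a 3-cube. Its directions can be linearly ordered such that adjacent edges $e,f$ of $Q$ satisfy $e\prec f$ if and only if the direction of $e$ precedes that of $f$.*

*Proof.* Let $e$ maximize $|L(e)|$ among the edges of $Q$. By Lemma 11, every edge $f$ of $Q$ adjacent to $e$ satisfies $f\prec e$.

Consider a 4-cycle of $Q$ with edges $e,f,e',f'$ in this order. Let $Z$ be a largest set among $L(f)$, $L(e')$, and $L(f')$. By laminarity, $Z$ contains each of these sets that it meets. It meets $L(e')$, so it contains $e'$ and therefore meets all three sets. Hence, $Z\supseteq f\cup f'\supseteq e$, which implies $Z\supseteq L(e)$. As $L(f)$ and $L(f')$ are proper subsets of $L(e)$, we get $Z=L(e')$. So $e'$ is a maximizer, too.

By repeating this argument, we see that all four edges with the direction of $e$ are maximizers. Thus, this direction comes last with respect to $\prec$ at every vertex of $Q$. The same argument for $\mathcal R$ yields a direction that comes first at every vertex. These two directions differ, and the third one lies between them at every vertex. ∎

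### 3.2 Constructing a Graph for a Given Formula

Let $\Phi$ be a formula. We write each clause as $c=(x_0,x_1,x_2)$ and take indices modulo 3. The graph $H_\Phi$ consists of the following disjoint *blocks*:

- a square $Q_x$ for each variable $x$,
- a 3-cube $Q_c$ with directions $0,1,2$ for each clause $c$, and
- a square $Q_{xc}$ for each occurrence of a variable $x$ in a clause $c$.

We connect the blocks as follows. Let $c=(x_0,x_1,x_2)$ and $x=x_j$. The vertex $(a,b)$ of $Q_{xc}$ is joined to the vertex $(a,b)$ of $Q_x$ and to the vertex $z$ of $Q_c$ with
$$z_j=a,\qquad z_{j+1}=b,\qquad z_{j+2}=0.$$
Thus, $Q_{xc}$ forms one 3-cube with $Q_x$ and another with a face of $Q_c$. The vertices of $Q_{xc}$ have degree 4, and $H_\Phi$ has maximum degree 6.

**Lemma 13.** *If $H_\Phi$ has a laminar representation, then $\Phi$ is NAE-satisfiable.*

*Proof.* Call a square block *positive* if, at its origin, the edge of the first direction precedes the edge of the second direction with respect to $\prec$. Set $x$ to true if and only if $Q_x$ is positive.

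Consider a clause $c=(x_0,x_1,x_2)$, and let $g_j$ be the edge of direction $j$ at the origin of $Q_c$. For $x=x_j$, we apply Lemma 12 to the two 3-cubes just mentioned and obtain
$$Q_x\text{ is positive}\iff Q_{xc}\text{ is positive}\iff g_j\prec g_{j+1}.$$
If all three variables were true, then $L(g_0)\subsetneq L(g_1)\subsetneq L(g_2)\subsetneq L(g_0)$. If all were false, Lemma 11 would give the reverse chain. Both are impossible. ∎

**Lemma 14.** *If $\Phi$ is NAE-satisfiable, then $H_\Phi$ has a laminar representation.*

*Proof.* Fix a suitable assignment. We order the directions of each block. In $Q_x$ and $Q_{xc}$, the first direction precedes the second if and only if $x$ is true. In $Q_c$, direction $j$ precedes direction $j+1$ if and only if $x_j$ is true. Since $c$ has a true and a false variable, these three comparisons form a linear order.

For an edge $e$ of a block, let $e^-$ be the vertex set of the subcube through $e$ that is spanned by the direction of $e$ and all earlier directions. Define $e^+$ in the same way with the later directions. Then $e^-\cap e^+=e$. Within one block, the sets $e^-$ are classes of successively coarser partitions, so they form a laminar family. The same holds for the sets $e^+$.

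We identify blocks with their vertex sets and let
$$S_x=Q_x\cup\bigcup_{c\ni x}Q_{xc},\qquad S_c=Q_c\cup\bigcup_{x\in c}Q_{xc}.$$
Let $\pi_x\colon S_x\to Q_x$ fix $Q_x$ and map every other vertex to its unique neighbor in $Q_x$. Define $\pi_c\colon S_c\to Q_c$ analogously. Both maps send $Q_{xc}$ isomorphically to a square, and both preserve the order of its two directions.

Order the variables arbitrarily, and do the same for the clauses. Let $U_x$ be the union of all clause blocks and all $S_{x'}$ with $x'\le x$. Let $U_c$ be the union of all variable blocks and all $S_{c'}$ with $c'\le c$. For an occurrence of $x$ in $c$, we define two further kinds of sets.

- For $z\in Q_c$, the set $F(z,x)$ consists of $z$ and its neighbors in the blocks $Q_{x'c}$ with $x'\ge x$.
- For $z\in Q_x$, the set $F(z,c)$ consists of $z$ and its neighbors in the blocks $Q_{xc'}$ with $c'\ge c$.

Each edge $e$ now receives two sets.

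| | Edge $e$ | $A(e)$ | $B(e)$ |
|---|---|---|---|
| (1) | in $Q_x$ | $e^-$ | $\pi_x^{-1}(e^+)$ |
| (2) | in $Q_c$ | $\pi_c^{-1}(e^-)$ | $e^+$ |
| (3) | in $Q_{xc}$ | $\pi_c^{-1}(\pi_c(e)^-)$ | $\pi_x^{-1}(\pi_x(e)^+)$ |
| (4) | from $Q_{xc}$ to $z\in Q_c$ | $F(z,x)$ | $U_x$ |
| (5) | from $Q_{xc}$ to $z\in Q_x$ | $U_c$ | $F(z,c)$ |

We first check that $A(e)\cap B(e)=e$. In rows (1) and (2), the intersection is $e^-\cap e^+$. In row (3), it lies in $S_c\cap S_x=Q_{xc}$. Since $\pi_c$ and $\pi_x$ preserve the order of directions, we have $A(e)\cap Q_{xc}=e^-$ and $B(e)\cap Q_{xc}=e^+$, as required. In row (4), the set $U_x$ contains $z$. It contains $Q_{x'c}$ if $x'\le x$ and is disjoint from it otherwise. So the intersection consists of $z$ and its neighbor in $Q_{xc}$. Row (5) is symmetric.

Next, we check that the sets $A(e)$ form a laminar family. The sets $Q_x$ and $S_c$ partition $V(H_\Phi)$. The sets $U_c$ form a chain, and each is a union of parts. Every other set $A(e)$ lies within one part, so it suffices to consider each part separately.

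Within $Q_x$, we have only the laminar family of sets $e^-$. Within $S_c$, the sets from rows (2) and (3) are preimages under $\pi_c$ of members of a laminar family. They are therefore laminar, and each is a union of fibers of $\pi_c$. A set $F(z,x)$ from row (4) lies in the single fiber $\pi_c^{-1}(z)$, and these sets form a chain for fixed $z$. Hence, the whole family is laminar.

The same argument, with the partition into the sets $Q_c$ and $S_x$, applies to the sets $B(e)$. ∎

**Theorem 1** (restated)**.** *It is NP-complete to decide whether a poset has tree dimension at most 2, even for posets of height 2.*

*Proof.* Two tree orders form a certificate that can be checked in polynomial time. By Lemmas 9, 13, and 14, the poset $P(H_\Phi)$ has tree dimension at most 2 if and only if $\Phi$ is NAE-satisfiable. Hardness follows from Proposition 10. ∎

## 4 Arbitrary Paths

In a private representation, the paths need not share an edge, so Lemma 12 is not directly available. In this section, we first show that a partition into triangles forces a common edge in some part of the graph. We have no control over which part this is. We therefore construct a graph in which every part is a copy of the given instance.

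### 4.1 Forcing a Common Edge

The next proof combines two classical tools. One is the choice of a subtree whose top is deepest, which is familiar from subtree representations of chordal graphs [8]. The other is the claw formed by three paths, as in the work of Golumbic and Jamison [10].

**Lemma 15.** *Let $D$ be a graph whose vertex set is partitioned into triangles, and let $D^\circ$ arise from $D$ by deleting the edges of these triangles. If $D$ has a private representation, then some connected component of $D^\circ$ has a laminar representation.*

*Proof.* Let $(W_v)$ be a private representation with host $T$, and root $T$ arbitrarily. The *top* of a path is its node closest to the root. Among the tops of the paths $W_v$, let $t$ be one of maximum depth. Call a vertex $v$ *low* if $W_v$ has top $t$.

**Claim.** *If $v$ is low, then $W_v$ contains two children of $t$. For every neighbor $w$ of $v$ in $D^\circ$, the path $W_w$ contains $t$ and the same two children.*

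To prove the claim, first note that $t\in W_w$ for every neighbor $w$ of $v$ in $D$. Indeed, $W_w$ meets $W_v$, so it has a node in the subtree rooted at $t$. If it avoided $t$, its top would be deeper than $t$.

Let $\{v,a,b\}$ be the triangle of the partition that contains $v$. By Definition 6, there are nodes
$$p\in (W_v\cap W_a)\setminus W_b,\qquad q\in (W_v\cap W_b)\setminus W_a,\qquad r\in (W_a\cap W_b)\setminus W_v.$$
Let $z$ be their median, that is, the node of $T$ that lies between any two of them. Each of $W_v,W_a,W_b$ contains two of $p,q,r$ and hence contains $z$. In particular, $z\notin\{p,q,r\}$, so $p,q,r$ lie in three distinct components $C_p,C_q,C_r$ of $T-z$. A path meets at most two components of $T-z$. Therefore,
$$W_v\subseteq C_p\cup\{z\}\cup C_q,\qquad W_a\subseteq C_p\cup\{z\}\cup C_r,\qquad W_b\subseteq C_q\cup\{z\}\cup C_r.$$
It follows that $z$ is the only common node of the three paths, so $z=t$. Thus, $t$ has two neighbors $t_1\in C_p$ and $t_2\in C_q$ on $W_v$. As $t$ is the top of $W_v$, both are children of $t$.

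Now let $w$ be a neighbor of $v$ in $D^\circ$, so $w\notin\{v,a,b\}$. Suppose that $t_2\notin W_w$. Then $W_v\cap W_w$ and $W_v\cap W_a$ are subpaths of $W_v$ that contain $t$ and avoid $t_2$. Any two such subpaths are nested. Hence, $W_v\cap W_w\subseteq W_a$ or $W_v\cap W_a\subseteq W_w$, and both contradict Definition 6. So $t_2\in W_w$. Using $b$ in place of $a$, we also get $t_1\in W_w$. This proves the claim.

A path through $t$ and two of its children has top $t$, so the vertex $w$ in the claim is low again. Let $K$ be a component of $D^\circ$ that contains a low vertex. By induction along the edges of $K$, all paths $W_w$ with $w\in V(K)$ contain $t$ and the same two children $t_1,t_2$.

For $i\in\{1,2\}$, let $T_i$ be the subtree rooted at $t_i$. For a node $y$, let
$$X_y=\{w\in V(K)\mid y\in W_w\}.$$
Let $\mathcal L$ and $\mathcal R$ consist of the non-empty sets $X_y$ with $y\in T_1$ and $y\in T_2$, respectively.

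Suppose that $y,y'\in T_i$ and $w\in X_y\cap X_{y'}$. Since $W_w\cap T_i$ is a path descending from $t_i$, we may assume that $y$ lies between $t$ and $y'$. All paths of $K$ contain $t$, so $X_{y'}\subseteq X_y$. Thus, both families are laminar.

Finally, let $uw$ be an edge of $K$. The path $W_u\cap W_w$ contains $t_1,t,t_2$, so it has one end $y_1\in T_1$ and one end $y_2\in T_2$. Every path through $y_1$ and $y_2$ contains $W_u\cap W_w$. By Definition 6, we get $X_{y_1}\cap X_{y_2}=\{u,w\}$. ∎

### 4.2 Constructing a Host for a Given Laminar Representation

Let $H$ be a graph with vertex set $X$, where $|X|\ge2$. The graph $H^\triangle$ has a vertex $(i,s)$ for each $i\in\mathbb Z_3$ and each triple $s=(s_0,s_1,s_2)\in X^3$. It has two kinds of edges.

- For each $s$, the vertices $(0,s),(1,s),(2,s)$ are pairwise joined by *triangle edges*.
- The vertices $(i,s)$ and $(i,s')$ are joined by an *inner edge* if $s_is'_i\in E(H)$ and $s_j=s'_j$ for both $j\ne i$.

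The inner edges form $3|X|^2$ disjoint copies of $H$. The degree of $(i,s)$ is $\deg_H(s_i)+2$.

**Lemma 16.** *The graph $H^\triangle$ has a private representation if and only if $H$ has a laminar representation. In this case, there is a private representation with a subcubic host in which all paths end in leaves.*

*Proof.* "⇒": Let $H'$ be a component of $H$ with at least one edge. Then $(H')^\triangle$ is a subgraph of $H^\triangle$ and thus has a private representation. After its triangle edges are deleted, every component is isomorphic to $H'$. By Lemma 15, $H'$ has a laminar representation. Since isolated vertices impose no condition, so does $H$.

"⇐": Let $(\mathcal L,\mathcal R)$ be a laminar representation of $H$. The *cluster* of a node in a rooted tree is the set of leaves in its subtree. There is a rooted binary tree $T_{\mathcal L}$ with leaf set $X$ in which every member of $\mathcal L$ is a cluster. To obtain it, add $X$ and all singletons to $\mathcal L$, take the inclusion tree, and refine the nodes with more than two children. Choose $T_{\mathcal R}$ analogously.

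We build a rooted binary tree $Y$ in three layers. Start with $T_{\mathcal L}$ and identify each leaf with the root of a new copy of $T_{\mathcal L}$. Then identify each leaf of the result with the root of a new copy of $T_{\mathcal R}$. The leaves of $Y$ correspond to the triples in $X^3$, with one coordinate per layer. For all $a,b\in X$, $A\in\mathcal L$, and $B\in\mathcal R$, the sets
$$\{a\}\times A\times X\qquad\text{and}\qquad\{a\}\times\{b\}\times B$$
are clusters of $Y$.

The host consists of three copies $Y_0,Y_1,Y_2$ of $Y$ and a new node adjacent to their roots. It is subcubic. For $k\in\mathbb Z_3$ and $s\in X^3$, let $\ell_k(s)$ be the leaf $(s_k,s_{k-1},s_{k+1})$ of $Y_k$. We let $W_{(i,s)}$ be the path between
$$\ell_{i+1}(s)=(s_{i+1},s_i,s_{i-1})\ \text{ in }Y_{i+1}\qquad\text{and}\qquad \ell_{i-1}(s)=(s_{i-1},s_{i+1},s_i)\ \text{ in }Y_{i-1}.$$

Consider a triangle edge, say between $(k-1,s)$ and $(k+1,s)$. Both paths contain the leaf $\ell_k(s)$. No other path does, since $\ell_k$ is injective. Hence, this edge satisfies Definition 6.

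Now consider an inner edge between $(i,s)$ and $(i,s')$. Choose $A\in\mathcal L$ and $B\in\mathcal R$ with $A\cap B=\{s_i,s'_i\}$. Let $p$ be the node of $Y_{i+1}$ with cluster $\{s_{i+1}\}\times A\times X$, and let $q$ be the node of $Y_{i-1}$ with cluster $\{s_{i-1}\}\times\{s_{i+1}\}\times B$.

A path $W_{(j,u)}$ meets both $Y_{i+1}$ and $Y_{i-1}$ only if $j=i$. Moreover, it contains a node of $Y_k$ exactly if one of its ends belongs to the cluster of that node. Therefore, it contains both $p$ and $q$ if and only if
$$j=i,\qquad u_{i+1}=s_{i+1},\qquad u_{i-1}=s_{i-1},\qquad u_i\in A\cap B.$$
These conditions hold precisely for $(i,s)$ and $(i,s')$. So the inner edge satisfies Definition 6 as well. ∎

**Theorem 2** (restated)**.** *It is NP-complete to decide whether a poset is CPT, even for posets of height 2 in which every minimal element is below exactly two elements and every maximal element is above at most eight. The same holds if, for any fixed $d\ge3$, the tree must have maximum degree at most $d$.*

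*Proof.* Membership in NP follows from Lemma 5. Given a formula $\Phi$, let $D=(H_\Phi)^\triangle$. This graph has $3|V(H_\Phi)|^3$ vertices and can be computed in polynomial time. Its degrees lie between 2 and 8, so $P(D)$ has the stated form.

If $\Phi$ is NAE-satisfiable, then Lemmas 14, 16, and 7 yield a CPT representation of $P(D)$ with a subcubic host. Conversely, if $P(D)$ has a CPT representation with any host, then $\Phi$ is NAE-satisfiable by Lemmas 7, 16, and 13. Hardness follows from Proposition 10. ∎

*Proof of Corollary 3.* The poset $P(D)^d$ is always CPT, so $P(D)$ is dually-CPT if and only if it is CPT. Together with Lemma 5, this proves the first statement. The second follows because the two classes coincide [1, Theorem 1]. ∎

### 4.3 Passing from Posets to Graphs

The graph $S(D)$ is always CPT, as it is the comparability graph of $P(D)^d$. We therefore join two copies such that every transitive orientation treats them in opposite ways.

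**Theorem 4** (restated)**.** *It is NP-complete to decide whether a graph is CPT, even for bipartite graphs of maximum degree 8. The same holds if, for any fixed $d\ge3$, the tree must have maximum degree at most $d$.*

*Proof.* Membership in NP follows from Lemma 5. Again, let $D=(H_\Phi)^\triangle$. Every component $K$ of $D$ contains a copy of some block $Q_{xc}$ and hence a vertex $r$ of degree 6. Let $K'$ be a disjoint copy of $K$, and let $r'$ be the copy of $r$. Let $G_K$ consist of $S(K)$, $S(K')$, and the edge $rr'$.

The graph $G_K$ is connected and bipartite, with classes $V(K)\cup E(K')$ and $E(K)\cup V(K')$. Its maximum degree is at most 8. Let $G$ be the disjoint union of all graphs $G_K$.

Suppose that $G$ is the comparability graph of a CPT poset. Since $G$ has no triangle, every element is minimal or maximal. As $G_K$ is connected, one of its classes consists of maximal elements and the other of minimal elements. So either $S(K)$ or $S(K')$ induces a subposet isomorphic to $P(K)$. Thus, $P(K)$ is CPT for every $K$, and so is the disjoint union $P(D)$. By the proof of Theorem 2, $\Phi$ is NAE-satisfiable.

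Conversely, let $\Phi$ be NAE-satisfiable, and fix $K$. By Lemmas 14, 16, and 7, the poset $P(K)$ has a CPT representation with a subcubic host $T$ in which $W_r$ ends in a leaf $\ell$. Represent $P(K')^d$ as in Section 2, using a disjoint subcubic tree $T'$ with leaf set $V(K')$. In particular, $W_{r'}=\{r'\}$. Join $T$ and $T'$ by the edge $\ell r'$, and extend $W_r$ by the node $r'$. The new host is subcubic.

The extended path contains the same paths of $T$ as before. Among the paths of $T'$, it contains only $W_{r'}$. It is contained in no other path, since no other path uses the edge $\ell r'$. All remaining pairs of paths from different trees are disjoint. Hence, the containment graph is exactly $G_K$. Joining the hosts for all components $K$ gives a representation of $G$ with a subcubic host. ∎

## 5 Concluding Remarks

We have shown that recognition is NP-complete for CPT graphs and for CPT, dually-CPT, and strongly-CPT posets. This also limits the characterizations that one can hope for. Comparability graphs are described by Gallai's explicit list of forbidden induced subgraphs [7]. Unless NP = coNP, CPT graphs have no list of forbidden induced subgraphs whose members can be recognized in polynomial time, because such a member would certify that a graph is not CPT.

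Two restrictions remain open. First, our graphs have maximum degree 8, and we do not know the complexity for degree bounds from 3 to 7. Second, our hosts have bounded degree but many leaves. It would be interesting to know whether recognition is polynomial if the host must be a subdivision of a fixed tree, starting with the claw $K_{1,3}$.

## A Proofs for Section 2 (Preliminaries)

*Proof of Lemma 5.* Mark the ends of all paths. At most $2n$ nodes are marked. Repeatedly delete unmarked leaves and suppress unmarked nodes of degree 2. This increases no degree and does not change which marked nodes lie on which paths. Since $W_x\subseteq W_y$ holds exactly if both ends of $W_x$ lie on $W_y$, the represented poset stays the same. In the final tree, every unmarked node has degree at least 3. There are at most $2n$ leaves and hence fewer than $2n$ such nodes. ∎

*Proof of Lemma 7.* Take a CPT representation of $P(D)$ and an edge $e=uv$. Then $W_u\cap W_v$ contains $W_e$ and is thus non-empty. Suppose that it is contained in $W_w$ for some $w\notin e$. Then $W_e\subseteq W_w$, and since $e\not<w$, the two paths are equal. This gives $W_w\subsetneq W_u$, although $w\not<u$. Hence, the paths of the vertices form a private representation.

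Conversely, extend a private representation by setting $W_{uv}=W_u\cap W_v$ for each edge $uv$. Then $W_e\subseteq W_w$ if and only if $w\in e$. There are no other inclusions between the paths of distinct elements:

- If $W_e\subseteq W_f$ for edges $e\ne f$, then both ends of $f$ belong to $e$, which is impossible.
- If $W_u\subseteq W_v$ for vertices $u\ne v$, then every edge at $u$ contains $v$, although $u$ has degree at least 2.
- If $W_u\subseteq W_e$ for a vertex $u$ and an edge $e$, then $W_f\subseteq W_e$ for some edge $f\ne e$ at $u$, which we have excluded.

By the last item, the inclusions $W_e\subseteq W_w$ are proper. So the paths represent $P(D)$. ∎

*Proof of Lemma 9.* "⇐": Let $P(H)$ be the intersection of tree orders $<_1$ and $<_2$. For an edge $e$, let $A_i(e)=\{v\in V(H)\mid e<_i v\}$. Then $A_1(e)\cap A_2(e)=e$. If $A_i(e)$ and $A_i(f)$ intersect, then $e$ and $f$ have a common upper bound in $<_i$. They are thus comparable, and the two sets are nested. So both families are laminar.

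"⇒": List the edges by non-increasing $|L(e)|$. For edges $e,f$, put $e<_1f$ if $e$ is listed before $f$ and $L(e)\supseteq L(f)$. For a vertex $v$, put $e<_1v$ if $v\in L(e)$. This defines a partial order in which all vertices are maximal. If two edges have a common upper bound, then their sets intersect. The set of the earlier edge then contains that of the later one, so the edges are comparable. Hence, $<_1$ is a tree order.

Define $<_2$ from the sets $R(e)$ in the same way. An edge $e$ is below a vertex $v$ in both orders if and only if $v\in L(e)\cap R(e)=e$. If $e$ were below another edge $f$ in both orders, then $f=L(f)\cap R(f)\subseteq e$, which is impossible. Thus, the intersection of the two orders is $P(H)$. ∎
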